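# Temperature, Energy, and Heat Capacity of (2+1) Dimensional Black Holes in a Cavity of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamics of the black hole of (2+1) dimensional Einstein gravity, with cosmological constant $-1/\ell^2$, inside a wall that carries an arbitrary Euclidean metric. No symmetry is assumed. If the Gauss curvature of the wall exceeds $-1/\ell^2$, there is exactly one black hole for each thermal cycle and each temperature, and its heat capacity is positive. The heat capacity is expressed through a Dirichlet integral of the Brown–York tensor. The entropy rises from zero to a limit fixed by the lengths of closed curves on the wall. At most three of the smooth black holes in a given cavity can share the least action. The curvature bound cannot be lowered: for any smaller bound there are walls that contain black holes of negative heat capacity. We also exhibit a smooth instanton whose heat capacity is minus one third of its entropy.

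## I. Introduction

The thermodynamics of a black hole depends on the container that holds it. York [1] showed that a finite wall can stabilize the Schwarzschild solution, and Brown and York [2] defined the energy and stress at such a wall. Brown, Creighton, and Mann [3] applied these ideas to a negative cosmological constant. For the (2+1) dimensional black hole [4] they found one solution at each temperature, positive heat capacity, and no negative heat capacity instanton. The same cavity now underlies holography at finite cutoff [5]. In these calculations the wall is homogeneous and the interior shares its symmetry.

In this paper we remove both assumptions in (2+1) dimensions. (We do not treat the (3+1) dimensional part of Ref. [3].) The wall may vary in space and in Euclidean time, so the problem becomes a nonlinear partial differential equation. Curved Dirichlet walls have been studied through their action and stress tensor [6], and nonuniform walls have been constructed for conformal boundary conditions [7]. Witten [8] explained why definite extrinsic curvature improves the Dirichlet problem. Holographic arguments for the sign of the heat capacity in general settings assume that the bulk is stable [9].

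The closest earlier work is geometrical. Extending work of Labourie [10], Schlenker [11] proved that each metric of curvature greater than $-1$ on the boundary of a solid torus is induced by a unique smooth hyperbolic metric with strictly convex boundary. That theorem supplies one saddle, but does not say how its entropy responds to a change of temperature. Cusps with convex boundary, which appear here at zero temperature, were constructed in Refs. [12,13]. The polyhedral construction [12] uses the Einstein–Hilbert action, and Ref. [13] asks for a smooth counterpart. Related results for ideal polyhedra and for higher genus are given in Ref. [14].

Section II defines the temperature $T$, entropy $\mathcal S$, energy $E$, and heat capacity $C$ for a toroidal wall with thermal cycle $\mu$. We set $\ell=8\pi G=1$. In Sec. III the field equations are reduced to a Monge–Ampère equation for a closed one-form, which we solve at fixed entropy. Section IV gives the following results for every smooth wall with Gauss curvature $K>-1$.

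**(A)** There is exactly one black hole for each $\mu$ and each $T>0$. The map $T\mapsto\mathcal S$ is an increasing diffeomorphism of $(0,\infty)$ onto $(0,2\pi L_*)$, where
$$L_*=\inf_\Gamma\frac{\operatorname{length}(\Gamma)}{|\Gamma\cdot\mu|}. \tag{1.1}$$
The infimum runs over closed curves on the wall with nonzero intersection number $\Gamma\cdot\mu$.

**(B)** The first law $dE=T\,d\mathcal S$ holds, and $C>0$ is given by Eq. (4.4). The black hole is the unique minimum of a strictly convex energy functional at fixed entropy.

**(C)** As $\mu$ varies, the action of the smooth black holes attains a least value. Distinct cycles that attain it have intersection number $\pm1$, so there are at most three of them, up to sign.

The existence and uniqueness in (A) at $T=1$ is Schlenker's theorem, which our proof does not use. Result (C) extends a feature of the phase diagram for a flat boundary at infinity [15].

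In Sec. V we show that the hypothesis on $K$ is needed.

**(D)** For every $\epsilon>0$ there is a wall with $K\ge-1-\epsilon$ that contains two black holes at the same temperature, one with $C<0$. There is also a wall that contains a smooth black hole with $C=-\mathcal S/3$.

Thus the absence of an instanton found in Ref. [3] extends to all strictly convex walls, but not to all walls. The borderline case $\min K=-1$ is not considered.

## II. Review

The wall is an oriented torus $\mathcal B$ with smooth Riemannian metric $\gamma$, area form $dA$, and derivative operator $\nabla$. The thermal cycle $\mu$ is a primitive homology class. We choose a second cycle $\lambda$ with $\lambda\cdot\mu=1$, and let $\mu^*$ be the cohomology class with periods $0$ on $\mu$ and $1$ on $\lambda$. Then $\int\mu^*\wedge\alpha=\oint_\mu\alpha$ for every closed one-form $\alpha$.

The Euclidean black hole [16] has the metric
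$$g=d\rho^2+\sinh^2\!\rho\,d\phi^2+\cosh^2\!\rho\,dz^2,\qquad(\phi,z)\sim(\phi+\theta,z)\sim(\phi+\chi,z+L). \tag{2.1}$$
Its horizon $\rho=0$ has length $L>0$ and cone angle $\theta>0$.

A *black hole in the cavity* is a region $M=\{\rho\le\rho_{\mathcal B}(\phi,z)\}$, with $\rho_{\mathcal B}$ smooth and positive, together with an isometry of $\mathcal B$ onto $\partial M$ that takes $\mu$ to the $\phi$ cycle. Regions related by an isometry that respects this identification are regarded as the same. We orient $z$ so that $dz$ has class $L\mu^*$.

Let $\nu$ be the outward normal, $k$ the extrinsic curvature defined by $k(X,Y)=g(\bar\nabla_X\nu,Y)$, and $H=\operatorname{tr}k$. The Gauss equation is
$$\det k=1+K. \tag{2.2}$$
Since $k>0$ where $\rho_{\mathcal B}$ is greatest, $K>-1$ implies $k>0$ everywhere. For any symmetric tensor we write $\tilde k=(\operatorname{tr}k)\gamma-k$. Up to sign, $\tilde k$ is the unsubtracted Brown–York tensor, and it is positive when $k$ is.

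The graph form of the wall is no restriction when $k>0$. Take any compact connected region with strictly convex boundary and with the horizon in its interior. A shortest path within it from a point to the horizon cannot touch the boundary after its start. The path is therefore a radial geodesic, and by strict convexity it is transverse to the boundary if it starts there. Hence the boundary is a graph.

The thermodynamic quantities are
$$\mathcal S=2\pi L,\qquad T=\frac{\theta}{2\pi},\qquad F=2\operatorname{Vol}(M)-\int H\,dA,\qquad E=F+T\mathcal S, \tag{2.3}$$
and $C=T\,d\mathcal S/dT$, taken at fixed $\gamma$. The free energy $F$ is the Einstein–Hilbert action with its boundary term and without the conical contribution. A subtraction term built from $\gamma$ shifts $F$ and $E$ by a constant.

For $T=1$ the geometry is smooth. For a stationary configuration whose thermal circles have length $\beta(x)$, multiplying the time period by $1/T$ removes the cone and gives the local temperature $T/\beta(x)$. For a general wall, the solution with $T=1/n$ is the quotient of a smooth solution whose wall is unwrapped $n$ times along $\mu$. Thus $T$ is the temperature conjugate to the modular Hamiltonian, as in the replica method [17].

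For a flat rectangular wall with periods $1$ and $2\pi R$, and with $L=2\pi r_+$, these definitions give
$$T=\frac{r_+}{2\pi\sqrt{R^2-r_+^2}},\qquad E=-2\pi\sqrt{R^2-r_+^2},\qquad C=\mathcal S\Bigl(1-\frac{r_+^2}{R^2}\Bigr). \tag{2.4}$$
These are the nonrotating results of Ref. [3] in our units.

## III. (2+1) Dimensional Black Hole in a General Cavity

In this section and the next we assume $K>-1$.

### The wall equation

Define
$$u=z+\ln\cosh\rho,\qquad y=e^{-u},\qquad w=e^{-z-i\phi}\tanh\rho. \tag{3.1}$$
Then $g=(|dw|^2+dy^2)/y^2$, so that $|\bar\nabla u|=1$ and $\bar\nabla\bar\nabla u=g-du\otimes du$.

Let $\eta$ be the pullback of $du$ to the wall. It is closed and has class $L\mu^*$. With $c=\nu(u)$, the components of these relations give
$$c^2=1-|\eta|^2,\qquad c\,k=\gamma-\eta\otimes\eta-\nabla\eta, \tag{3.2}$$
$$dc=k\eta-c\,\eta. \tag{3.3}$$

The function $c$ is positive. At its minimum, $k\eta=c\eta$. If $\eta\neq0$ there, $c$ is an eigenvalue of $k$. If $\eta=0$, then $\bar\nabla u=c\nu$, whose radial component reads $\tanh\rho=c\nu_\rho$ with $\nu_\rho>0$. The same argument applies with $z$ replaced by $-z$. In orthonormal components we therefore have
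$$c_\pm\equiv\nu_\rho\tanh\rho\pm\nu_z/\cosh\rho>0,\qquad c_+=c. \tag{3.4}$$

Now forget the interior. Call a smooth closed one-form $\eta$ *admissible* if $|\eta|<1$ and the tensor $k$ defined by Eq. (3.2), with $c>0$, is positive definite. Equation (3.3) then follows by differentiation. The admissible forms make up a convex set, because $\gamma-\eta\otimes\eta-\nabla\eta$ is concave in $\eta$. Every black hole gives an admissible solution of Eq. (2.2), which is the Darboux equation of the embedding problem.

This equation can be written as a conservation law. Uniformize the wall as $\gamma=e^{2\psi}|d\zeta_0|^2$ and take the coframe $e^1+ie^2=e^\psi d\zeta_0$. Its connection form $\varpi$ obeys $de^1=\varpi\wedge e^2$, $de^2=-\varpi\wedge e^1$, and $d\varpi=-K\,dA$. Write
$$D\eta_1=d\eta_1-\varpi\eta_2,\qquad D\eta_2=d\eta_2+\varpi\eta_1,\qquad\eta\times\xi=\eta_1\xi_2-\eta_2\xi_1.$$
Set $t=|\eta|^2$ and $h(t)=1/[c(1+c)]$, so that $th=1/c-1$ and $2(th)'=c^{-3}$. Define
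$$\omega=-\varpi+\frac{*\eta}{c}-h\,\eta\times D\eta,\qquad\hat e=e^1+ie^2-\frac{\eta_1+i\eta_2}{1+c}\,\eta. \tag{3.5}$$
Note that $|\hat e|^2=\gamma-\eta\otimes\eta$. We need three identities, the last for a variation $\delta\eta=\xi$ with $\xi$ closed:
$$d\hat e=(\eta+i\omega)\wedge\hat e, \tag{3.6}$$
$$d\omega=c^{-1}(1+K-\det k)\,dA, \tag{3.7}$$
$$\delta\omega=*(c^{-2}\tilde k\,\xi)-d(h\,\eta\times\xi). \tag{3.8}$$

Equation (3.6) is covariant under rotations of the frame. Where $\eta\ne0$ we may therefore take $\eta=|\eta|e^1$, which gives $\hat e=ce^1+ie^2$ and $\omega=(|\eta|e^2-\varpi)/c$. Using $d\eta=0$ one finds $d(ce^1)=c^{-1}\varpi\wedge e^2$, and hence $d\hat e=-ic^{-1}\varpi\wedge\hat e$. Since $(\eta+i|\eta|e^2/c)\wedge\hat e=0$, this is Eq. (3.6). The identity is immediate on the interior of the zero set of $\eta$, and it holds everywhere by continuity.

For Eq. (3.7), use
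$$d(\eta\times D\eta)=(2\det\nabla\eta-Kt)\,dA,\qquad dt\wedge(\eta\times D\eta)=2t\det\nabla\eta\,dA.$$
These give
$$d\omega=\bigl[K/c+\operatorname{div}(\eta/c)-c^{-3}\det\nabla\eta\bigr]dA.$$
On the other hand, the determinant of Eq. (3.2) is $c^2\det k=c^2-c^3\operatorname{div}(\eta/c)+\det\nabla\eta$. Combining the two proves Eq. (3.7).

For Eq. (3.8), note first that $\delta(\eta/c)=c^{-3}(c^2\gamma+\eta\otimes\eta)\xi$. Also
$$\delta(h\,\eta\times D\eta)-d(h\,\eta\times\xi)=2(th)'\,\xi\times D\eta=c^{-3}*(\widetilde{\nabla\eta}\,\xi).$$
The result follows from $c\tilde k=c^2\gamma+\eta\otimes\eta-\widetilde{\nabla\eta}$.

### Reconstruction of the interior

Suppose that an admissible $\eta$ solves Eq. (2.2), so that $d\omega=0$. On the universal cover write $\eta+i\omega=d(u+i\vartheta)$. By Eq. (3.6), $e^{-u-i\vartheta}\hat e=dw$ for some function $w$. The map $(w,\,y=e^{-u})$ into the upper half space induces the metric $|\hat e|^2+\eta\otimes\eta=\gamma$. By Eq. (3.2) its extrinsic curvature is $k$. In particular, $k$ satisfies the Codazzi equation.

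Uniformize $|\hat e|^2$ and write $\hat e=p\,d\zeta_1$, where $d\zeta_1$ is a holomorphic form on the torus. The function $p$ has no winding. Indeed, scaling $\eta$ to zero deforms $\hat e$ into $e^\psi d\zeta_0$ and $d\zeta_1$ into $d\zeta_0$ through nowhere vanishing forms. By Eq. (3.6), the form $\eta+i\omega-d\ln p$ is closed and of type $(1,0)$. It is therefore a constant multiple of $d\zeta_1$, which we call $d\zeta$. If $\eta$ is exact, then $d\zeta$ has no real periods and must vanish. Thus
$$\eta\ \text{exact}\ \Longrightarrow\ \omega\ \text{exact}. \tag{3.9}$$

If $\eta$ has class $L\mu^*$ with $L>0$, then $d\zeta\ne0$, and $\zeta$ maps the universal cover diffeomorphically onto the plane. Moreover $dw$ is a constant multiple of $e^{-\zeta}d\zeta$, so the integration constants can be chosen to make $w=e^{-\zeta}$. Equation (3.1) now gives $\phi=\operatorname{Im}\zeta$ and $\sinh\rho=e^{u-\operatorname{Re}\zeta}$, and the latter is single valued on $\mathcal B$.

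The points lying above this surface in the half space, together with the horizon, form a compact region of the geometry (2.1) with strictly convex boundary. By Sec. II this region is a black hole in the cavity. Its cone angle is
$$\theta=\oint_\mu\omega,\qquad\theta L=\int\eta\wedge\omega>0, \tag{3.10}$$
where positivity holds because $\zeta$ is an oriented coordinate.

If $\eta$ came from a black hole, this construction returns that black hole. For $\eta$ fixes $y$ and $|dw|^2$ up to a common scale, and hence fixes $w$ up to a Euclidean motion. The origin $w=0$ is then determined as the fixed point of the holonomy along $\lambda$. Black holes of horizon length $L$ therefore correspond one to one with admissible solutions of class $L\mu^*$.

### Solution at fixed entropy

Let $\mathcal D\subset H^1(\mathcal B,\mathbb R)$ consist of the classes that contain a smooth closed form of norm everywhere less than one. This set is open, bounded, and convex. We show that each class in $\mathcal D$ contains exactly one admissible solution.

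Suppose two solutions differ by $dv$. The segment joining them is admissible, so Eq. (3.8) gives
$$0=\int dv\wedge(\omega_1-\omega_0)=\int_0^1ds\int c_s^{-2}\,\tilde k_s(dv,dv)\,dA.$$
Hence $dv=0$, which proves uniqueness.

Existence requires two estimates. Write $\eta=\eta_0+dv$ with $|\eta_0|\le1-\delta$. Since $|dv|<2$, the oscillation of $v$ is at most $2\operatorname{diam}\mathcal B$. Along the flow of the vector field $-\eta$, Eq. (3.3) and $k>0$ imply
$$\dot c\le c,\qquad\dot v=-|\eta|^2+\eta_0\cdot\eta\le c^2-\delta.$$
After a time $s$ we have $-2\operatorname{diam}\mathcal B\le\frac12c(0)^2e^{2s}-\delta s$. The starting point is arbitrary, so the choice $s=(1+2\operatorname{diam}\mathcal B)/\delta$ yields
$$c\ge\exp\bigl[-(1+2\operatorname{diam}\mathcal B)/\delta\bigr]. \tag{3.11}$$

The second estimate bounds $H$, in the manner of Weyl and Pogorelov. Let $\mathcal L=(k^{-1})^{ij}\nabla_i\nabla_j$ and $P=\ln(1+K)$. The Codazzi equation implies $\Delta k=\nabla\nabla H+K(2k-H\gamma)$. Applying $\Delta$ to $\ln\det k=P$, in an eigenframe of $k$ with eigenvalues $k_i$, we obtain
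$$\mathcal LH=\Delta P+K\Bigl(\frac{H^2}{1+K}-4\Bigr)+\sum_{i,j,l}\frac{(\nabla_lk_{ij})^2}{k_ik_j}.$$
The Cauchy–Schwarz inequality and $\nabla_ik_{jj}=\nabla_jk_{ij}$ show that $k^{-1}(dH,dH)/H$ is at most the last sum. Since $H\ge2\sqrt{1+K}$, it follows that
$$\mathcal L\ln H\ge-C_1H, \tag{3.12}$$
where $C_1>0$ depends only on $\gamma$.

Next differentiate Eq. (3.3) and eliminate $\nabla\eta$ with Eq. (3.2). This gives
$$\mathcal L\ln c=\frac{2+\eta\cdot\nabla P}{c}+2c-H-\frac{k(\eta,\eta)}{c^2}-\bigl[\operatorname{tr}k^{-1}-k^{-1}(\eta,\eta)\bigr]\le\frac{C_2}{c}-H, \tag{3.13}$$
with $C_2=4+\max|\nabla P|$. At a maximum of $\ln H-(C_1+1)\ln c$, Eqs. (3.12) and (3.13) give $H\le(C_1+1)C_2/c$. Together with Eq. (3.11), this bounds $H$ everywhere.

The eigenvalues of $k$ now lie between positive constants. So Eq. (2.2) is uniformly elliptic for $v$, and $v$ is bounded in $C^2$ once its mean is set to zero. For such an equation in two variables, a $C^2$ bound implies a $C^{2,\alpha}$ bound [18]. Schauder estimates then bound all derivatives. These bounds are uniform on compact smooth families of metrics with $K>-1$, provided $\delta$ is bounded below.

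We finish by continuity. The map $v\mapsto d\omega/dA$ takes values in functions of zero mean. By Eq. (3.8) its linearization is $\operatorname{div}(c^{-2}\tilde k\,\nabla\,\cdot\,)$, an isomorphism between the zero mean subspaces of $C^{2,\alpha}$ and $C^\alpha$. Solvability is therefore an open condition, and the estimates make it closed. We use the following path:

1. Start with the flat metric $N^2|d\zeta_0|^2$, for which $\eta=0$ is a solution.
2. Pass through $N^2e^{2s\psi}|d\zeta_0|^2$, $0\le s\le1$, with the constant $N$ so large that $K>-1$ throughout.
3. Decrease $N$ to $1$, which preserves $K>-1$.
4. Move the class along a segment from $0$ to the desired point of $\mathcal D$.

In conclusion, each $a\in\mathcal D$ contains a unique admissible solution $\eta_a$. By the implicit function theorem it depends smoothly on $a$.

## IV. Temperature, Energy, and Heat Capacity

Consider the functional
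$$\mathcal E[\eta]=\int\bigl[\ln(1+c)\operatorname{div}\eta-c\bigr]dA-\int\eta\wedge\varpi, \tag{4.1}$$
which is of the type familiar from relativistic brane actions [19]. We have $\delta\ln(1+c)=-h\,\eta\cdot\xi$ and $\nabla\ln(1+c)=-h\,\nabla_\eta\eta$. One integration by parts, followed by Eq. (3.8), gives
$$\delta\mathcal E=\int\xi\wedge\omega,\qquad\delta^2\mathcal E=\int c^{-2}\,\tilde k(\xi,\xi)\,dA. \tag{4.2}$$
Thus $\mathcal E$ is strictly convex on the admissible forms, and $\eta_a$ is its unique minimum in the class $a$.

For a black hole, $\mathcal E$ equals the energy (2.3). To see this, note that $\bar\Delta u=2$ and that the flux of $\bar\nabla u$ through a thin tube about the horizon tends to zero. Hence $2\operatorname{Vol}(M)=\int c\,dA$. The trace of Eq. (3.2) and Eq. (3.10) then give
$$F=\int\frac{\operatorname{div}\eta-1}{c}\,dA,\qquad T\mathcal S=\int\Bigl[\frac tc-th\operatorname{div}\eta+h\,\eta\cdot\nabla_\eta\eta\Bigr]dA-\int\eta\wedge\varpi.$$
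Add these, use $1/c-th=1$, and integrate $h\,\eta\cdot\nabla_\eta\eta=-\eta\cdot\nabla\ln(1+c)$ by parts. The result is Eq. (4.1).

Let a dot denote $d/dL$ along the family $\eta_{L\mu^*}$. The form $\dot\eta$ has class $\mu^*$, and $\omega$ and $\dot\omega$ are closed. Therefore
$$\dot E=\int\dot\eta\wedge\omega=\theta,\qquad\dot\theta=\int\dot\eta\wedge\dot\omega=\int c^{-2}\,\tilde k(\dot\eta,\dot\eta)\,dA>0. \tag{4.3}$$
The first relation is the first law $dE=T\,d\mathcal S$, a version of the Schläfli formula [20]. Because $\operatorname{div}(c^{-2}\tilde k\,\dot\eta)=0$, the form $\dot\eta$ minimizes the last integral within its class. The heat capacity is therefore
$$C=\frac{dE}{dT}=4\pi^2T\left[\min_{\xi\in\mu^*}\int\frac{\tilde k(\xi,\xi)}{1-|\eta|^2}\,dA\right]^{-1}>0. \tag{4.4}$$
The bracket is the electrical conductance of a sheet whose conductivity is $\tilde k/c^2$. For the flat wall, $c=\tanh\rho$ and the relevant component of $\tilde k$ is $\coth\rho$, so Eq. (4.4) reduces to Eq. (2.4). This proves (B).

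### Range of the temperature

The class $L\mu^*$, $L>0$, lies in $\mathcal D$ exactly when $L<L_*$. This is the duality of stable norms [21], and here it can be seen directly. Necessity follows by integrating a representative along closed curves. For sufficiency, unwrap $\lambda$ and let $x_j$ be the successive lifts of a point. Since $\operatorname{dist}(x_0,x_j)\ge|j|L_*$, the function $\inf_j[\operatorname{dist}(x,x_j)+jL_*]$ is finite. It is 1-Lipschitz and has period $L_*$. Multiplying by $L/L_*$ and mollifying gives the required form.

By Eq. (3.9), $\theta\to0$ as $L\to0$. It remains to prove that $\theta\to\infty$ as $L\to L_*$. Let $\rho_0=\min\rho_{\mathcal B}$. On the wall $|dz|\le1/\cosh\rho_0$, so $L\cosh\rho_0\le L_*$. Hence $\rho_0\to0$ in this limit.

Represent the geometry (2.1) locally by the hyperboloid
$$(X^+,X^-,Z)=(e^z\cosh\rho,\;e^{-z}\cosh\rho,\;e^{i\phi}\sinh\rho)$$
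in the flat metric $-dX^+dX^-+|dZ|^2$. The normal has components $\nu^\pm=c_\pm X^\pm>0$, so it can be written as
$$\nu=(e^{z'}\sinh\rho',\;e^{-z'}\sinh\rho',\;e^{i\phi'}\cosh\rho'),\qquad\sinh^2\!\rho'=c_+c_-\cosh^2\!\rho\le\sinh^2\!\rho.$$
The difference $z'-z=\frac12\ln(c_+/c_-)$ is single valued. So is $\phi'-\phi$, because $\operatorname{Re}(e^{-i\phi}\nu^Z)=\nu_\rho\cosh\rho>0$. The Weingarten equation gives
$$k^2=d\nu\cdot d\nu=-d\rho'^2+\cosh^2\!\rho'\,d\phi'^2+\sinh^2\!\rho'\,dz'^2.$$
Dropping the negative term and comparing area forms, we find
$$(1+K)\,dA\le\sinh\rho'\cosh\rho'\,|dz'\wedge d\phi'|.$$
Thus $dz'\wedge d\phi'$ never vanishes, and its absolute value integrates to $\theta L$. Consequently
$$\theta L\ge\int\frac{1+K}{\sinh\rho\cosh\rho}\,dA. \tag{4.5}$$

The inequalities (3.4) say that $|\partial_z\ln\tanh\rho_{\mathcal B}|<1$. Fix $r_0<1$ smaller than the injectivity radius of $\mathcal B$. Starting at a point $x_0$ where $\rho=\rho_0$, follow the curve $\phi=\text{const}$ on the wall until $z$ has changed by $r_0$. For small $\rho_0$ we have $\rho\le3\rho_0$ along this curve. Since $z$ is 1-Lipschitz, the curve crosses every geodesic circle about $x_0$ of radius $r\le r_0$.

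The function $\rho$ is also 1-Lipschitz. On each such circle, therefore, $\rho\le3\rho_0+s$, where $s$ is arc length from the crossing. The circles with $r_0/2\le r\le r_0$ contribute at least $C_3\ln(1/\rho_0)$ to Eq. (4.5), where $C_3>0$ depends only on $\gamma$. Hence $\theta\to\infty$.

Together with $\dot\theta>0$, these limits show that $L\mapsto\theta$ is a diffeomorphism of $(0,L_*)$ onto $(0,\infty)$. This proves (A).

### Competition between thermal cycles

The computation (4.3) applies along any line in $\mathcal D$. So $E(a)=\mathcal E[\eta_a]$ is strictly convex on $\mathcal D$, and by Eq. (3.9) its minimum is at $a=0$. The smooth black hole with thermal cycle $\mu$ has action
$$I_\mu=\min_{0\le L<L_*}\bigl[E(L\mu^*)-2\pi L\bigr]. \tag{4.6}$$
It satisfies $E(0)-2\pi L_*\le I_\mu<E(0)$. Since $\mathcal D$ is bounded and $\mu^*$ is linear in $\mu$, the number $L_*$ tends to zero as $\mu$ runs to infinity in the lattice. Therefore $I_\mu$ attains a least value $I_0$.

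Suppose that $\mu_1$ and $\mu_2$ both attain $I_0$, with horizon lengths $L_1$ and $L_2$, and that $|\mu_1\cdot\mu_2|\ge2$. By Pick's theorem there is a primitive class $\mu=s_1\mu_1+s_2\mu_2$ with $s_1,s_2>0$ and $s_1+s_2\le1$. Define $L$ by $1/L=s_1/L_1+s_2/L_2$. Then $L\mu^*$ is a convex combination of $L_1\mu_1^*$ and $L_2\mu_2^*$, with weights $s_iL/L_i$. Strict convexity gives
$$E(L\mu^*)<\sum_i\frac{s_iL}{L_i}(I_0+2\pi L_i)\le I_0+2\pi L.$$
This implies $I_\mu<I_0$, a contradiction.

Distinct dominant cycles therefore have intersection number $\pm1$. Given two of them, any other must be $\mu_1\pm\mu_2$ up to sign, and these two candidates have intersection number $\pm2$. This proves (C).

## V. Stationary and Pulsating Walls

We now drop the condition $K>-1$ and consider walls with one Killing vector field, together with the black holes that share it. In this section a prime denotes $d/dx$.

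A stationary wall has $\gamma=dx^2+\beta(x)^2[d\tau+V(x)dx]^2$, where $\tau$ has unit period along $\mu$. Matching this to Eq. (2.1) gives
$$\sinh\rho=\beta/\theta,\qquad d\phi=\theta(d\tau+Vdx),\qquad z'=\sqrt{1-\rho'^2}/\cosh\rho.$$
Hence
$$\mathcal S=2\pi\oint\frac{\theta}{\sqrt{\theta^2+\beta^2}}\,\sqrt{1-\frac{\beta'^2}{\theta^2+\beta^2}}\;dx. \tag{5.1}$$
The solution exists exactly when $\theta^2>\max(\beta'^2-\beta^2)$. A sufficiently steep temperature profile therefore produces a minimum temperature.

Both factors in Eq. (5.1) are nondecreasing in $\theta$, and the first is strictly increasing. So $C>0$ for a stationary wall of any curvature. The function $V$ affects only the twist $\chi$, so Eq. (5.1) also holds for real Lorentzian rotation, where $V$ is imaginary.

A pulsating wall has $\gamma=dx^2+b(x)^2d\sigma^2$, where now $x$ runs along $\mu$ and $\sigma$ has unit period along $\lambda$. Its circumference $b$ depends on Euclidean time, and $K=-b''/b$. Matching gives $z=L\sigma$, $\cosh\rho=b/L$, and $\phi'=\sqrt{1-\rho'^2}/\sinh\rho$. With $Q=b^2-b'^2$, there is a black hole whenever $0<L^2<\min Q$, and its cone angle is
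$$\theta(L)=\oint\frac{L\sqrt{Q-L^2}}{b^2-L^2}\,dx. \tag{5.2}$$
This tends to zero with $L$. The integrand is $d\phi$, and its logarithmic derivative gives
$$L\frac{d\theta}{dL}=\oint\Bigl[1+\frac{2L^2}{b^2-L^2}-\frac{L^2}{Q-L^2}\Bigr]d\phi=\oint\Bigl[q^2-\Bigl(\frac{dq}{d\phi}\Bigr)^2\Bigr]d\phi, \tag{5.3}$$
where $q=\coth\rho_{\mathcal B}$. The heat capacity is $\mathcal S\theta$ divided by this expression.

Take the smooth geometry with $\theta=2\pi$, $\chi=0$, and any horizon length $L_0$. Place the wall at
$$\coth\rho_{\mathcal B}=3+\cos5\phi. \tag{5.4}$$
Its induced metric is of the pulsating form. The integral (5.3) equals $2\pi(9+\frac12-\frac{25}2)=-6\pi$, so that
$$C=-\mathcal S/3. \tag{5.5}$$
This is a smooth vacuum instanton of negative heat capacity in (2+1) dimensions. Since $\theta>2\pi$ for $L$ slightly below $L_0$, and $\theta\to0$ as $L\to0$, the same cavity contains a second smooth black hole with a smaller horizon.

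Finally, fix $\epsilon>0$ and $0<r<1/(1+\epsilon)$, and consider
$$b(x)=1+(1+\epsilon)r^2\bigl[1-\cos(x/r)\bigr],\qquad x\sim x+2\pi r. \tag{5.6}$$
This wall has $K\ge-1-\epsilon$ and $Q>0$. Near $x=0$ we have $Q=1-\epsilon(1+\epsilon)x^2+O(x^4)$, so that $\min Q<1=\min b^2$.

Let $L^2$ increase to $\min Q$. The denominator in Eq. (5.2) stays bounded away from zero, so the first two terms in Eq. (5.3) have bounded integrals. The third contributes
$$-\oint\frac{L^3\,dx}{(b^2-L^2)\sqrt{Q-L^2}}.$$
This diverges to $-\infty$, because $Q-\min Q$ vanishes at least quadratically at the minimum. The black holes near this endpoint therefore have $C<0$. Since $\theta\to0$ as $L\to0$, each of them shares its temperature with a smaller black hole. This proves (D), and shows that the constant in the condition $K>-1/\ell^2$ is the best possible.
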